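# On Nested Sampling Across First-Order Phase Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nested sampling is commonly recommended for problems with a first-order phase transition, where tempering fails. This recommendation rests on experiments and on an idealized algorithm that assumes exact sampling. We determine when it is justified for mean-field models, that is, for product priors and likelihoods depending on finitely many empirical averages, when particles move by single-coordinate Metropolis steps. The cost of the population version of the algorithm is subexponential in the dimension if the equilibrium states of the constrained prior vary continuously with the level. It is polynomial if there is no nearly optimal metastable state, and exponential if the equilibrium states jump. The same criteria apply to tempering, and continuity for tempering implies continuity for nested sampling. The converse is false. For the mean-field Potts model with any fixed number of colours, we prove that Skilling's original algorithm estimates the partition function at all temperatures simultaneously in polynomial time.

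## 1 Introduction

Let $(E,\mu)$ be a probability space and $\phi:E\to[-1,1]^r$ a measurable map with nonsingular covariance matrix. Write $S$ for the convex hull of the support of its law, and assume without loss of generality that $\phi(E)\subset S$. Given a Lipschitz function $h:S\to[0,\infty)$ and $n\ge2$, we consider on $E^n$ the prior and the log-likelihood
$$\nu:=\mu^{\otimes n},\qquad L(x):=n\,h(\bar\phi(x)),\qquad\text{where }\ \bar\phi(x):=\frac1n\sum_{i=1}^n\phi(x_i).$$
We wish to estimate the prior mass of the level sets of $L$ and the evidence $Z(\beta):=\nu(e^{\beta L})$. The data $\mu,\phi,h$ are fixed, and the question is how the cost grows with $n$.

All moves below use the lazy Metropolis kernel $K_w$ associated with a weight $w\ge0$. With probability $1/2$ it does nothing. Otherwise it redraws one uniformly chosen coordinate of $x$ from $\mu$, and accepts the resulting point $x'$ with probability $1\wedge w(x')/w(x)$. Skilling's algorithm [21] then reads as follows.

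**Definition 1.1 (Classical nested sampling).** Start from $N\ge2$ independent points $(x,\xi)$ with law $\nu\otimes\mathrm{Unif}(0,1)$, ordered lexicographically by their keys $(L(x),\xi)$. For $j=1,\dots,j_{\max}$:

- remove the lowest point, and call its key $(L_j,\xi_j)$;
- copy one of the other configurations, chosen uniformly, and apply $m$ steps of $K_w$ with $w=\mathbf 1_{L>L_j}+(1-\xi_j)\mathbf 1_{L=L_j}$;
- give the new point a uniform label $\xi$, conditioned on its key exceeding $(L_j,\xi_j)$.

The output is $\widehat Z(\beta):=\sum_{j}(e^{-(j-1)/N}-e^{-j/N})\,e^{\beta L_j}$.

For general models we use a version with prescribed levels in which all particles move, as in [19]. We call *schedule* a Lipschitz map $(u,s)\mapsto V_u(s)$ on $[0,\bar u]\times S$ that is nondecreasing in $u$ and satisfies $V_0=0$. For integers $0\le t\le T:=\lfloor n\bar u\rfloor$, set
$$w_t:=e^{-nV_{t/n}(\bar\phi)},\qquad \gamma_t:=w_t\,\nu,\qquad p_t:=\gamma_t(1),\qquad \eta_t:=\gamma_t/p_t,\qquad K_t:=K_{w_t}.$$
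Two schedules are of interest:
$$\text{nested sampling: }\ V_u=\kappa\,(u-h)_+,\qquad\qquad\text{tempering: }\ V_u=u\,(\max h-h).$$
In the first one, $\kappa>0$ is fixed. If $x\sim\nu$ and $\xi$ is an independent exponential variable with rate $\kappa$, then $p_t=\mathbb P(L(x)+\xi\ge t)$ and $\eta_t$ is the law of $x$ given this event. Thus $\eta_t$ is a constrained prior, with $\xi$ acting as a tie-breaking label.

**Definition 1.2 (Population algorithm).** Start from $N$ independent particles with law $\nu$, and put $p^N_0=1$. For $t=0,\dots,T-1$:

- Killing: each particle $x$ survives independently with probability $G_t(x):=w_{t+1}(x)/w_t(x)$, and $p^N_{t+1}$ is $p_t^N$ times the proportion of survivors.
- Branching: the killed particles independently take the position of a uniformly chosen survivor.
- Moves: each particle independently performs $m$ steps of $K_{t+1}$.

We write $\gamma^N_t$ for $p_t^N$ times the empirical distribution of the particles at level $t$. If no particle survives, all later $p_t^N$ and $\gamma_t^N$ are zero.

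That nested sampling is insensitive to first-order transitions was one of the main arguments of [21], and remains a standard one [1]. There is numerical support for Potts models [14, 16, 18] and, recently, for softened constraints [22]. The limit theorems we know of either assume exact sampling [6] or let $N\to\infty$ in a fixed model [19], and give no bound on the cost in $n$.

For the three-colour mean-field Potts model, Bhatnagar and Randall [3] proved that tempering mixes exponentially slowly. Polynomial bounds have been obtained by designing other interpolations [3, 15] or suitable initial distributions [4]. The recent analysis of annealing in [11] excludes the coexistence point. General bounds for multimodal particle algorithms [12, 20] take local mixing and control of the mode weights as hypotheses.

Our aim is to decide when Skilling's claim holds for mean-field models. Theorem 2.1 gives criteria that involve only an $r$-dimensional variational problem. It contains no mixing hypothesis, and $E$ is arbitrary. Theorem 2.4 proves the claim for the Potts model and for the algorithm of Definition 1.1, with its hard constraint. To our knowledge, these are the first polynomial bounds for nested sampling with Markov chain moves across a first-order transition. Mean-field partition functions can of course be computed by other means. The point is that these algorithms only evaluate $L$, and know nothing about $\phi$, $h$ or the phases.

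Section 2 states the assumptions and the results, and Section 3 proves them. Two auxiliary lemmas are established in Section 4.

## 2 Main results

### 2.1 Assumptions

Let $\psi(\lambda):=\log\mu(e^{\lambda\cdot\phi})$ and $I(s):=\sup_\lambda\{\lambda\cdot s-\psi(\lambda)\}$. The function $I$ is convex, lower semicontinuous, infinite outside $S$ and smooth in the interior $S^\circ$. Moreover, $\nabla\psi$ is a diffeomorphism from $\mathbb R^r$ onto $S^\circ$, with inverse $\nabla I$. Given a schedule, define
$$U_u:=I+V_u,\qquad J(u):=\min_SU_u,\qquad \mathcal M(u):=\operatorname*{arg\,min}_SU_u,\qquad d_u:=U_u-J(u).$$
The elements of $\mathcal M(u)$ are the equilibrium states at level $u$. Their graph is $\mathcal G:=\{(u,s):0\le u\le\bar u,\ s\in\mathcal M(u)\}$. We distinguish three situations.

**Assumption (A)** (no nearly optimal metastable state). There exists $\delta_1>0$ such that, for all $u\in[0,\bar u]$, no local minimizer $s$ of $U_u$ satisfies $0<d_u(s)\le\delta_1$.

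**Assumption (B)** (continuity). The map $u\mapsto\mathcal M(u)$ is continuous on $[0,\bar u]$ for the Hausdorff distance.

**Assumption (C)** (jump). The graph $\mathcal G$ is the disjoint union of two compact sets $\mathcal G_0\supset\{0\}\times\mathcal M(0)$ and $\mathcal G_1\supset\{\bar u\}\times\mathcal M(\bar u)$.

Both (A) and (B) allow several equilibrium states at the same level, in which case the kernels $K_t$ may mix exponentially slowly.

### 2.2 Main results

We measure the error of the population algorithm by
$$\mathrm{err}:=\max_{t\le T}\ \sup_{0\le f\le1}\ \mathbb E\left|\frac{\gamma_t^N(f)}{p_t}-\eta_t(f)\right|.$$
For $f=1$, this controls the relative error on every $p_t$. Constants depend only on the model and on the schedule, unless stated otherwise.

**Theorem 2.1.** *Consider the algorithm of Definition 1.2 with any schedule.*

*(i) Under (A), there exists $C$ such that, for all $n\ge2$ and $\varepsilon\in(0,1)$, one has $\mathrm{err}\le\varepsilon$ as soon as $N,m\ge(n/\varepsilon)^C$.*

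*(ii) Under (B), there exists $C$ with the following property. For every $\alpha>0$ there is $c=c(\alpha)>0$ such that, for $n$ large and $e^{-cn}\le\varepsilon<1$, one has $\mathrm{err}\le\varepsilon$ as soon as $N\ge(n/\varepsilon)^C$ and $m\ge e^{\alpha n}$.*

*(iii) Under (C), there exists $c>0$ such that, for $n$ large and all $N,m\le e^{cn}$,*
$$\mathbb P\Big(\min_{t\le T}\,p_t^N/p_t\le e^{-cn}\Big)\ge1-e^{-cn}.$$

For the nested sampling schedule, the evidence is estimated by
$$Z^N(\beta):=\sum_{t=0}^T\gamma_t^N\big(e^{\beta L}\mathbf 1_{t\le L<t+1}\big).$$
Since $w_t=1$ on $\{L\ge t\}$, the $t$-th term estimates $\nu(e^{\beta L}\mathbf 1_{t\le L<t+1})$, with mean absolute error at most $e^{\beta(t+1)}p_t\,\mathrm{err}$. For $0\le\beta\le\kappa$ we also have $e^{\beta t}w_t\le e^{\beta L}$, hence $e^{\beta t}p_t\le Z(\beta)$. Summing over $t$ gives the following bound.

**Corollary 2.2.** *For the nested sampling schedule with $\bar u\ge\max h$, and for $0\le\beta\le\kappa$,*
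$$\mathbb E\,\big|Z^N(\beta)/Z(\beta)-1\big|\le(T+1)\,e^{\kappa}\,\mathrm{err}.$$
*Under (A), relative error $\varepsilon$ is therefore reached with a number of likelihood evaluations that is polynomial in $n/\varepsilon$.*

For tempering, the equilibrium states at level $\beta$ are the canonical ones, $\mathcal C(\beta):=\arg\min(I-\beta h)$. The next statement identifies those of nested sampling and compares the two methods. It is a variant of the classical results on equivalence of ensembles [9].

**Proposition 2.3.** *Let $\mathcal M(u)$ refer to the nested sampling schedule.*

*(i) If $u\mapsto\min_{\{h\ge u\}}I$ is finite and Lipschitz on $[0,\bar u]$, with constant smaller than $\kappa$, then $\mathcal M(u)$ is the microcanonical set $\arg\min_{\{h\ge u\}}I$.*

*(ii) If tempering satisfies (B) on $[0,\kappa]$, then nested sampling satisfies (B) for every $\bar u$.*

We now turn to the mean-field Potts model with $q$ colours. Here $\mu$ is uniform on $E=\{1,\dots,q\}$, and $\phi$ consists of the indicators of the first $q-1$ colours. We identify $S$ with the simplex of colour frequencies $s=(s_1,\dots,s_q)$, so that
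$$h(s)=\frac12\sum_js_j^2,\qquad I(s)=\sum_js_j\log(qs_j).$$
For $q\ge3$, a first-order transition occurs at $\beta_c=\frac{2(q-1)}{q-2}\log(q-1)$.

**Theorem 2.4.** *Consider the Potts model with $q\ge3$ fixed.*

*(i) Tempering satisfies (C) whenever $\bar u>\beta_c$. Nested sampling satisfies (A) for all $\kappa>q$ and all $\bar u$.*

*(ii) There exists $C=C(q)$ such that the following holds for the classical algorithm of Definition 1.1. Let $n\ge2$, $\varepsilon\in(0,1/2)$ and $H:=n\log q+\log(1/\varepsilon)+1$. If $N\ge2H/\varepsilon^3$, $j_{\max}=\lceil NH\rceil$ and $m\ge n^C\log(j_{\max}/\varepsilon)$, then*
$$\mathbb P\Big(\sup_{\beta\ge0}\big|\widehat Z(\beta)/Z(\beta)-1\big|\le4\varepsilon\Big)\ge1-2\varepsilon.$$

Nested sampling can thus cross a canonical first-order transition, but it is stopped by a microcanonical one. Two further examples illustrate this.

First, suppose that $r=1$, that $h$ is $C^1$ with $h'>0$ on $S$, and that $\bar u<\max h$. For $\kappa$ large, $U_u$ decreases on $\{h<u\}$ and is convex on $\{h\ge u\}$. Hence (A) holds, whatever the space $E$ and however many jumps $\mathcal C(\beta)$ has.

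Second, take uniform spins $\phi=\pm1$, with $h(s)=\max(1+s,-4s)$, $\bar u=3/2$ and $\kappa\ge1$. By Proposition 2.3(i), the equilibrium state jumps from $1/3$ to $-1/3$ at $u=4/3$, and (C) holds. Microcanonical jumps also occur in natural spin models [2].

Let us also state what is not proved. We have not optimized the exponents, and we do not treat the borderline cases in which none of the three assumptions holds. The one-point-at-a-time algorithm is analyzed only for the Potts model. Nothing is claimed for short-range interactions.

## 3 Proofs

### 3.1 Overview

The proof of Theorem 2.1 has two parts. The first one turns the geometry of $U_u$ into a functional inequality for $K_t$. The difficulty is to connect two configurations with nearly the same $\bar\phi$ by single-coordinate moves, without concentrating the paths. A uniformly random order of the coordinates does not work: $L$ would fluctuate by order $\sqrt n$, while the constraint only tolerates $O(\log n)$.

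The second part uses the standard Feynman–Kac martingale [8], in which the particle system is tested against the backward semigroup. As in [5], its increments are split into a killing contribution and a rebranching contribution. The backward functions may be exponentially large, so we truncate them at every level. The functional inequality shows that little mass is lost in doing so.

Throughout, $|\cdot|$ is the sup-norm and $\Lambda$ is such that $|V_u(s)-V_{u'}(s')|\le\Lambda(|u-u'|+|s-s'|)$. In particular $e^{-\Lambda}\le G_t\le1$. The constant $C$ may change from line to line and, since $n\ge2$, multiplicative constants are absorbed into $n^C$.

### 3.2 The landscape

**Lemma 3.1.** *Every local minimizer of $U_u$ with finite value lies in $S^\circ$. The graph $\mathcal G$ is compact, and $d_u(s)$ is bounded away from zero outside any neighbourhood of $\mathcal G$. Consequently, there are $\delta_0>0$ and a compact convex set $\mathcal K\subset S^\circ$ containing $\{d_u\le\delta_0\}$ for all $u$.*

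*Proof.* If $s$ is such a local minimizer, it is a local, hence global, minimizer of the convex function $I+\Lambda|\cdot-s|$. Thus $I$ has a subgradient $\lambda$ at $s$, and $s=\nabla\psi(\lambda)\in S^\circ$. Next, $J$ is Lipschitz, so $(u,s)\mapsto d_u(s)$ is nonnegative and lower semicontinuous on a compact set, with zero set $\mathcal G$. The remaining assertions follow. ∎

For $0<\delta\le\Delta\le\delta_0$, we say that $(\delta,\Delta)$ is *admissible* if, for all $u$, every connected component of $\{d_u\le\Delta\}$ that meets $\{d_u\le\delta\}$ also meets $\mathcal M(u)$.

**Lemma 3.2.** *Under (A), $(\delta,2\delta)$ is admissible for all $0<\delta\le\delta_2:=\min(\delta_0/2,\delta_1)$. Under (B), every $\Delta\in(0,\delta_0]$ belongs to an admissible pair $(\delta,\Delta)$.*

*Proof.* Assume (A), and let $s$ minimize $d_u$ on a component of $\{d_u\le2\delta\}$ that meets $\{d_u\le\delta\}$. Then $d_u(s)\le\delta$ and $s\in S^\circ$. By continuity, a ball around $s$ lies in the component. So $s$ is a local minimizer, and (A) gives $d_u(s)=0$.

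Assume (B), and suppose that the claim fails for some $\Delta$. Then there are $(u_k,s_k)\to(u,s)$ such that $d_{u_k}(s_k)\to0$ and the component of $s_k$ in $\{d_{u_k}\le\Delta\}$ misses $\mathcal M(u_k)$. We have $s\in\mathcal M(u)$, so (B) provides $s_k'\in\mathcal M(u_k)$ with $s_k'\to s$. The functions $d_u$ are uniformly Lipschitz on $\mathcal K$. For $k$ large, the segment $[s_k,s'_k]$ therefore lies in $\{d_{u_k}\le\Delta\}$, a contradiction. ∎

We next translate the landscape into probabilities. Define the windows
$$W_a(s):=\{x\in E^n:\ n\,|\bar\phi(x)-s|\le a\}.$$
By Lemma 4.1, there is a constant $\ell\ge1$ such that, for all $s\in\mathcal K$ and $a\ge0$,
$$\nu(W_a(s))\le e^{Ca-nI(s)},\qquad\nu(W_\ell(s))\ge n^{-C}e^{-nI(s)}.\tag{3.1}$$

Cover $S$ by at most $(2n)^r$ *cells*, each the intersection of $S$ with a closed cube of side $1/n$. Let $s_D$ minimize $I$ on the cell $D$. Fix $t$ and put $u=t/n$. Lemma 4.1 also gives
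$$\gamma_t(\bar\phi\in D)\le e^{\Lambda-nU_u(s_D)}.$$
Summing over the cells bounds $p_t$ from above, while (3.1) at a point of $\mathcal M(u)$ bounds it from below. Hence
$$n^{-C}\le p_t\,e^{nJ(u)}\le n^C,\qquad\eta_t(\bar\phi\in D)\le n^Ce^{-nd_u(s_D)}.\tag{3.2}$$

For $s\in\mathcal K$, write $\nu_s:=\nu(\,\cdot\mid W_\ell(s))$. On $W_\ell(s)$, the weight $w_t$ is within a constant factor of $e^{-nV_u(s)}$. Thus, for every $g\ge0$,
$$n^{-C}\,\nu_s(g)\le e^{nd_u(s)}\,\eta_t\big(g\mathbf 1_{W_\ell(s)}\big)\le n^C\,\nu_s(g).\tag{3.3}$$

### 3.3 A functional inequality

Let $z^{i,\sigma}$ be the configuration $z$ with its $i$-th coordinate replaced by $\sigma$. The kernel $K_t$ is reversible with respect to $\eta_t$, with Dirichlet form
$$\mathcal E_t(f)=\frac1{4np_t}\sum_{i=1}^n\iint\big(w_t(z)\wedge w_t(z^{i,\sigma})\big)\big(f(z)-f(z^{i,\sigma})\big)^2\,\nu(dz)\mu(d\sigma).$$

**Lemma 3.3.** *Let $u=t/n$ and $s,s'\in\mathcal K$ with $|s-s'|\le2/n$. For every bounded $f$,*
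$$\iint\big(f(x)-f(y)\big)^2\,\nu_s(dx)\nu_{s'}(dy)\le n^Ce^{nd_u(s)}\,\mathcal E_t(f).$$

*Proof.* Take $x\in W_\ell(s)$ and $y\in W_\ell(s')$. Put $g_i=\phi(y_i)-\phi(x_i)$ and $v_i=g_i-\frac1n\sum_jg_j$. Then $|\sum_jg_j|\le2\ell+2$, $|v_i|\le4$ and $\sum_iv_i=0$.

For $A\subset\{1,\dots,n\}$, let $(x^A,y^A)$ be obtained from $(x,y)$ by exchanging the coordinates in $A$. If $|\sum_{i\in A}v_i|\le4(r+1)$, then both $x^A$ and $y^A$ belong to $W:=W_a(s)$, where $a=3\ell+4r+8$. Lemma 4.2, applied to $F(A)=f(x^A)$, gives
$$\big(f(x)-f(y)\big)^2\le n^C\sum_A\binom n{|A|}^{-1}\mathbf 1_W(x^A)\,\mathbf 1_W(y^A)\sum_i\big(f(x^A)-f(x^{A\triangle\{i\}})\big)^2.$$

We integrate this inequality with respect to $\nu\otimes\nu$. For each $A$, the pair $(z,z')=(x^A,y^A)$ again has law $\nu\otimes\nu$, and $x^{A\triangle\{i\}}=z^{i,z'_i}$. Given $z_i'$, the probability that $z'\in W$ is at most $\nu(W_{a+2}(s))$. Since $\sum_A\binom n{|A|}^{-1}=n+1$, the left-hand side in the statement is at most
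$$n^C\,\frac{\nu(W_{a+2}(s))}{\nu(W_\ell(s))\,\nu(W_\ell(s'))}\ \sum_i\iint\mathbf 1_W(z)\big(f(z)-f(z^{i,\sigma})\big)^2\,\nu(dz)\mu(d\sigma).$$

By (3.1) and the Lipschitz property of $I$ on $\mathcal K$, the ratio is at most $n^Ce^{nI(s)}$. For $z\in W$, both $w_t(z)$ and $w_t(z^{i,\sigma})$ are at least $e^{-\Lambda(a+2)-nV_u(s)}$. The sum is therefore at most $n^Cp_t\,e^{nV_u(s)}\mathcal E_t(f)$, and (3.2) concludes the proof. ∎

The next inequality is related to the weak Poincaré inequalities of [17]. The factor in front of $\eta_t(f)^2$ is what allows several wells. It is essential that this factor does not depend on $\delta$.

**Proposition 3.4.** *There exists $C_0$ such that, for every admissible pair $(\delta,\Delta)$, every $t\le T$ and every bounded $f\ge0$,*
$$\eta_t(f^2)\le n^{C_0}\Big(\eta_t(f)^2+e^{n\Delta}\,\mathcal E_t(f)+e^{-n\delta}\,\|f\|_\infty^2\Big).$$

*Proof.* Let $u=t/n$. As there are polynomially many cells, it suffices to bound $\eta_t(f^2\mathbf 1_{\bar\phi\in D})$ for a single cell $D$. If $d_u(s_D)>\delta$, then (3.2) bounds it by $n^Ce^{-n\delta}\|f\|^2_\infty$.

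Otherwise, the component of $s_D$ in $\{d_u\le\Delta\}$ contains some $s^*\in\mathcal M(u)$. The cells meeting this component form a connected graph, two cells being adjacent when they intersect. The component thus contains points $s_D=s^0,s^1,\dots,s^k=s^*$ with $|s^j-s^{j-1}|\le2/n$ and $k\le(2n)^r+1$.

Let $Y_j\sim\nu_{s^j}$ be independent. The inequalities of Jensen and Cauchy–Schwarz yield
$$\nu_{s_D}(f^2)\le2\,\nu_{s^*}(f)^2+2k\sum_{j=1}^k\mathbb E\big(f(Y_j)-f(Y_{j-1})\big)^2.$$
By Lemma 3.3, the last term is at most $n^Ce^{n\Delta}\mathcal E_t(f)$. Since $d_u(s^*)=0$, (3.3) gives $\nu_{s^*}(f)\le n^C\eta_t(f)$. Finally, $\{\bar\phi\in D\}\subset W_\ell(s_D)$, so (3.3) also gives $\eta_t(f^2\mathbf 1_{\bar\phi\in D})\le n^C\nu_{s_D}(f^2)$. ∎

### 3.4 Martingale decomposition

Let $\mathcal F_t$ be generated by the algorithm up to level $t$, and define
$$Q_{t+1}f:=\frac{p_t}{p_{t+1}}\,G_t\,K_{t+1}^mf,\qquad\bar\gamma^N_t:=\gamma_t^N/p_t.$$
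Then $\eta_tQ_{t+1}=\eta_{t+1}$ and $p_t/p_{t+1}\le e^\Lambda$.

**Lemma 3.5.** *If $0\le f\le B$, then*
$$\mathbb E\big[\bar\gamma^N_{t+1}(f)\mid\mathcal F_t\big]=\bar\gamma^N_t(Q_{t+1}f),\qquad\mathbb E\big|\bar\gamma^N_{t+1}(f)-\bar\gamma^N_t(Q_{t+1}f)\big|\le\frac{e^\Lambda B}{\sqrt N}.$$
*In particular, $\mathbb E\,\bar\gamma_t^N=\eta_t$.*

*Proof.* Condition on $\mathcal F_t$ and on the set of survivors. If there are $k\ge1$ of them, each has on average $N/k$ copies after branching, itself included. Hence $\gamma_{t+1}^N(f)$ has conditional mean
$$\frac{p_t^N}{N}\sum_{x\text{ survives}}K^m_{t+1}f(x),$$
and this is also true when $k=0$. The new particles are conditionally independent, so the conditional variance is at most $(p_t^NB)^2/(4N)$.

Given $\mathcal F_t$ alone, the displayed sum has independent terms. Its mean is $\gamma_t^N(G_tK^m_{t+1}f)$ and its variance is at most $(p_t^NB)^2/(4N)$. This proves the first identity, and unbiasedness follows by induction.

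It also shows that $\bar\gamma^N_{t+1}(f)$ has conditional standard deviation at most $p_t^NB/(p_{t+1}\sqrt N)$. Since $\mathbb E\,p_t^N=p_t$, taking expectations gives the second bound. ∎

**Proposition 3.6.** *Let $(\delta,\Delta)$ be admissible, $1\le B\le e^{n\delta/2}$ and $m\ge B^2e^{n\Delta}$. Then*
$$\mathrm{err}\le(T+1)\,e^\Lambda\left(\frac B{\sqrt N}+\frac{6\,n^{C_0}}B\right).$$
*For $B=e^{\Lambda T}$, the bound holds without its second term, for any schedule and any $m$.*

*Proof.* Fix $t\le T$ and $0\le f\le1$. Define $f_t=f$ and, for $k=t-1,\dots,0$,
$$f_k:=B\wedge Q_{k+1}f_{k+1},\qquad R_k:=Q_{k+1}f_{k+1}-f_k\ge0.$$
By backward induction, $\eta_k(f_k)\le1$. Telescoping gives
$$\bar\gamma_t^N(f)-\eta_t(f)=(\bar\gamma_0^N-\eta_0)(f_0)+\sum_{k<t}\Big[\bar\gamma^N_{k+1}(f_{k+1})-\bar\gamma_k^N(Q_{k+1}f_{k+1})\Big]+\sum_{k<t}(\bar\gamma^N_k-\eta_k)(R_k).$$
The initial term has mean absolute value at most $B/\sqrt N$, and each martingale increment is bounded by Lemma 3.5. By unbiasedness, the last sum has mean absolute value at most $2\sum_k\eta_k(R_k)$. If $B=e^{\Lambda T}$, every $R_k$ vanishes because $\|Q_{k+1}\|_\infty\le e^\Lambda$. This proves the last assertion.

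In general, put $g=K^m_{k+1}f_{k+1}$. Then $0\le g\le B$ and $\eta_{k+1}(g)\le1$. The spectrum of the lazy kernel $K_{k+1}$ lies in $[0,1]$, and $x^{2m}(1-x)\le1/m$ on this interval. Hence $\mathcal E_{k+1}(g)\le B^2/m$, and Proposition 3.4 gives $\eta_{k+1}(g^2)\le3n^{C_0}$. Therefore
$$\eta_k(R_k)\le\frac1B\,\eta_k\big((Q_{k+1}f_{k+1})^2\big)=\frac1B\,\frac{p_k}{p_{k+1}}\,\eta_{k+1}(G_k\,g^2)\le\frac{3e^\Lambda n^{C_0}}B.\qquad∎$$

### 3.5 Proof of the main result

**Proof of Theorem 2.1.** Put $B:=12(T+1)e^\Lambda n^{C_0}/\varepsilon$. The bound of Proposition 3.6 is at most $\varepsilon$ once $N\ge(2(T+1)e^\Lambda B/\varepsilon)^2$, which is polynomial in $n/\varepsilon$. It remains to check the hypotheses of that proposition.

(i) Let $\delta=2n^{-1}\log B$. If $\delta\le\delta_2$, then $(\delta,2\delta)$ is admissible and $m\ge B^6$ suffices. If $\delta>\delta_2$, then $e^{\Lambda T}\le B^{2\Lambda\bar u/\delta_2}$ is polynomial in $n/\varepsilon$, and we use the last assertion of Proposition 3.6 instead.

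(ii) Let $\Delta=\min(\alpha/2,\delta_0)$, take $\delta$ from Lemma 3.2, and set $c=\delta/4$. For $n$ large and $\varepsilon\ge e^{-cn}$, we have $B\le e^{n\delta/2}$, and then $B^2e^{n\Delta}\le e^{\alpha n}$.

(iii) Equip $[0,\bar u]\times S$ with the sup-distance. Choose $\rho>0$ such that the distances from $\mathcal G_0$ to $\mathcal G_1$, from $\mathcal G_0$ to $\{u=\bar u\}$ and from $\mathcal G_1$ to $\{u=0\}$ are all at least $3\rho$. Let
$$\mathcal B_t:=\big\{x:\ \mathrm{dist}\big((t/n,\bar\phi(x)),\mathcal G\big)\ge\rho\big\}.$$
By Lemma 3.1 and (3.2), there is $\delta>0$ such that $\eta_t(\mathcal B_t)\le n^Ce^{-n\delta}$ for all $t$, provided $n$ is large. Set $c=\delta/5$.

For $t\ge1$ and $0\le j\le m$, let $\gamma^N_{t,j}$ be $p_t^N$ times the empirical distribution after $j$ Metropolis steps at level $t$. For $t=0$, put $\gamma^N_{0,j}=\gamma_0^N$. The computation of Lemma 3.5 shows that $\mathbb E\,\gamma^N_{t,j}=\gamma_t$.

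Suppose that $p_t^N>e^{-cn}p_t$ for all $t$. The population then survives, and we can follow the ancestral line of a final particle through all the intermediate steps. Along this line, the point $(t/n,\bar\phi(x))$ moves by at most $2/n<\rho$ at a time. It starts at distance at least $\rho$ from $\mathcal G_1$ and ends at distance at least $\rho$ from $\mathcal G_0$. At some stage it is therefore at distance at least $\rho$ from both sets, so that
$$\sum_{t,j}\frac{\gamma^N_{t,j}(\mathcal B_t)}{p_t}\ge\frac{e^{-cn}}N.$$
By Markov's inequality, this has probability at most $N(m+1)(T+1)\,n^Ce^{cn-\delta n}$, which is below $e^{-cn}$ for $n$ large. ∎

**Proof of Proposition 2.3.** (i) Write $J^*(u)=\min_{\{h\ge u\}}I$. On $\{h\ge u\}$ we have $U_u=I$. If $h(s)=v<u$, then $U_u(s)\ge J^*(v)+\kappa(u-v)>J^*(u)$.

(ii) Let $\beta<\beta'$, $s\in\mathcal C(\beta)$ and $s'\in\mathcal C(\beta')$. Adding the two optimality inequalities gives $h(s)\le h(s')$. By (B), the minimum and the maximum of $h$ on $\mathcal C(\beta)$ are continuous in $\beta$, so they coincide. Their common value $e(\beta)$ is continuous and nondecreasing on $[0,\kappa]$.

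Say that $\beta$ *matches* $u$ if $e(\beta)=u$, or $\beta=0$ and $u\le e(0)$, or $\beta=\kappa$ and $u\ge e(\kappa)$. Every $u$ has a match, and the relation is closed. If $\beta$ matches $u$, then $U_u\ge I+\beta(u-h)$ on $S$, with equality on $\mathcal C(\beta)$. Hence $\mathcal M(u)=\mathcal C(\beta)$. The continuity of $\mathcal M$ follows by extracting convergent subsequences of matches. ∎

### 3.6 The Potts model

For $y\in[0,1]$, define
$$s(y):=\Big(\frac{1+(q-1)y}q,\frac{1-y}q,\dots,\frac{1-y}q\Big),\qquad\text{so that}\quad h(s(y))=\frac{1+(q-1)y^2}{2q}.$$
The microcanonical equilibrium states are known to be of this form, up to a permutation of the colours [7]. We need the corresponding local statement.

**Lemma 3.7.** *If $s\in S$ is not a permutation of some $s(y)$, there is a continuous curve in $S$, starting from $s$, along which $h$ is constant and $I$ strictly decreases.*

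*Proof.* Let $a\ge b$ be the two largest coordinates of $s$ and $c$ the smallest one. By assumption, $b>c$. Keep the other coordinates fixed and solve
$$(\dot a,\dot b,\dot c)=(b-c,\ c-a,\ a-b).$$
This flow preserves $a+b+c$ and $a^2+b^2+c^2$. Since $\dot a-\dot b>0$, we have $a>b>c>0$ for small positive times. At these times, the strict concavity of the logarithm gives
$$\dot I=(b-c)\log a+(a-b)\log c-(a-c)\log b<0.\qquad∎$$

**Proof of Theorem 2.4(i).** By Ellis and Wang [10], the uniform vector $s(0)$ belongs to $\mathcal C(\beta)$ if and only if $\beta\le\beta_c$. Any other element of $\mathcal C(\beta)$ requires $\beta\ge\beta_c$, and is a permutation of some $s(y)$ with $y\ge(q-2)/(q-1)$. Tempering thus satisfies (C) with $\mathcal G_0=[0,\beta_c]\times\{s(0)\}$.

For nested sampling, Lemma 3.7 shows that every local minimizer of $U_u$ is a permutation of some $s(y)$. Along this segment, $I$ and $h$ are strictly increasing, and
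$$\frac d{dy}(I-\kappa h)(s(y))=\frac{q-1}q\,g(y),\qquad g(y):=\log\frac{1+(q-1)y}{1-y}-\kappa y.$$
We have $g(0)=0$, $g(1^-)=+\infty$ and
$$g'(y)=\frac q{(1+(q-1)y)(1-y)}-\kappa.$$
The denominator is concave, equals $1>q/\kappa$ at $0$, and vanishes at $1$. So $g'$ is first negative and then positive, and the same holds for $g$ on $(0,1)$.

Now $U_u(s(y))$ equals $(I-\kappa h)(s(y))+\kappa u$ until $h(s(y))$ reaches $u$, and equals $I(s(y))$ afterwards. It is therefore strictly decreasing on an initial interval, possibly reduced to a point, and strictly increasing afterwards. All local minimizers of $U_u$ are thus permutations of a single point. By symmetry they are global minimizers, and (A) holds. ∎

For the classical algorithm, the *type* of a configuration is its vector of colour counts, sorted in decreasing order. There are at most $(n+1)^q$ types. For a weight $w$ as in Definition 1.1, the kernel $K_w$ commutes with permutations of the sites and of the colours. It therefore induces a lazy reversible chain $P$ on types. The stationary law $\pi$ of this chain is the law of the type under $w\nu/\nu(w)$.

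**Lemma 3.8.** *The spectral gap of $P$ is at least $n^{-C}$, uniformly in the threshold $(L_j,\xi_j)$.*

*Proof.* Let $u=L_j/n\in[1/(2q),1/2]$. If $u=1/2$, there is only one type and nothing to prove. Assume $u<1/2$, and let $s^*$ be the point $s(y)$ such that $h(s^*)=u$.

Fix a type $k$ with $\pi(k)>0$, and consider the component of $k/n$ in $\{h\ge u,\ I\le I(k/n)\}$. A minimizer of $I$ on this component satisfies $h=u$, since otherwise it could be moved towards $s(0)$. By Lemma 3.7, it is a permutation of $s^*$. Sorting the coordinates is a continuous operation that preserves $h$ and $I$. Hence there are sorted vectors $k/n=s^0,s^1,\dots,s^M=s^*$ such that
$$h(s^i)\ge u,\qquad I(s^i)\le I(k/n),\qquad\max_l|s_l^{i+1}-s_l^i|\le1/n.$$

For a sorted vector $s$, define the count vector $R(s)$ by $R(s)_l=(\lceil ns_l\rceil-1)_+$ for $l\ge2$, the remaining sites having colour 1. We build a path of count vectors in which each step exchanges one site with colour 1. It first goes from $k$ to $R(s^0)$ by lowering the coordinates $l\ge2$. It then goes from $R(s^i)$ to $R(s^{i+1})$, performing all the decreases of these coordinates before all the increases. The final type $k^*$, that of $R(s^*)$, does not depend on $k$.

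Every vector $k'$ visited after $k$ is obtained from some $ns^i$ by transferring a bounded amount of mass to the largest coordinate. This amount is positive unless $s^i=s(1)$, where $h=1/2>u$. Such a transfer strictly increases $h$. In all cases $h(k'/n)>u$, so that $w=1$ at $k'$.

The modulus of continuity of $x\log x$ gives $nI(k'/n)\le nI(k/n)+C\log n$. Moreover, a count vector $k'$ has prior probability between $(n+1)^{-q}e^{-nI(k'/n)}$ and $e^{-nI(k'/n)}$, and each type comprises at most $q!$ count vectors. All types on the path therefore have $\pi$-mass at least $n^{-C}\pi(k)$.

Distinct consecutive types $k',k''$ satisfy
$$\pi(k')P(k',k'')\ge\frac{\pi(k')\wedge\pi(k'')}{2qn}.$$
After erasing loops, the path has length at most $(n+1)^q$. By the Cauchy–Schwarz inequality, $\pi(k)(f(k)-f(k^*))^2$ is thus at most $n^C$ times the Dirichlet form of $f$. Summing over $k$ gives the same bound for $\mathrm{Var}_\pi(f)$. ∎

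**Proof of Theorem 2.4(ii).** Consider the ideal algorithm, in which each new point is drawn exactly from the constrained prior. Let $A_j$ be the prior mass of the points whose key exceeds $(L_j,\xi_j)$, with $A_0=1$. We use two standard properties of this algorithm [6, 21]. Given the keys removed so far, the $N-1$ remaining points are independent samples from the constrained prior. Moreover, the variables $\log(A_{j-1}/A_j)$ are independent and exponential with rate $N$.

We couple the types and the labels of the two algorithms optimally at each step, for as long as they agree. In the ideal algorithm, the type of a uniformly chosen remaining point has law $\pi$. By Lemma 3.8, the probability of a first disagreement at a given step is at most the expectation of
$$\sum_k\pi(k)\,\|P^m(k,\cdot)-\pi\|_{TV}\le e^{-mn^{-C}}\sum_k\sqrt{\pi(k)}\le(n+1)^{q/2}e^{-mn^{-C}}.$$
If the constant in the theorem is large enough, the two outputs coincide for all $\beta$ with probability at least $1-\varepsilon$.

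It remains to analyze the ideal algorithm. Kolmogorov's inequality gives
$$\mathbb P\Big(\max_{j\le j_{\max}}|\log A_j+j/N|>\varepsilon\Big)\le\frac{j_{\max}}{N^2\varepsilon^2}\le\varepsilon.$$
Outside this event, $ae^{-2\varepsilon}\le A_j\le ae^{\varepsilon}$ for all $a\in[e^{-j/N},e^{-(j-1)/N}]$.

Fix $\beta\ge0$. Let $\zeta$ be the nonincreasing rearrangement of $e^{\beta L}$ on $(0,1]$, extended by $0$ beyond $1$. Then $Z(\beta)=\int_0^1\zeta$, $\ e^{\beta L_j}=\zeta(A_j)$ and $\max\zeta\le q^nZ(\beta)$. It follows that
$$\widehat Z(\beta)\le\int_0^1\zeta(ae^{-2\varepsilon})\,da\le e^{2\varepsilon}Z(\beta),$$
and
$$\widehat Z(\beta)\ge\int_{e^{-H}}^1\zeta(ae^{\varepsilon})\,da\ge e^{-\varepsilon}\big(1-q^ne^{\varepsilon-H}\big)Z(\beta)\ge e^{-\varepsilon}(1-\varepsilon)\,Z(\beta).$$
Both factors are within $4\varepsilon$ of $1$, and the exceptional event does not depend on $\beta$. ∎

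## 4 Supplementary material

### 4.1 Local large deviation bounds

Estimates of the following kind are classical. We include a short proof that needs no lattice or density assumption.

**Lemma 4.1.** *For every compact convex set $D$, one has $\nu(\bar\phi\in D)\le e^{-n\min_DI}$. For every compact convex set $\mathcal K\subset S^\circ$, there exist $\ell\ge1$ and $C$ such that (3.1) holds for all $n\ge2$, $s\in\mathcal K$ and $a\ge0$.*

*Proof.* For every $\lambda$, Chernoff's bound gives
$$\nu(\bar\phi\in D)\le\exp\Big(-n\min_{s\in D}\{\lambda\cdot s-\psi(\lambda)\}\Big).$$
The first claim follows from the minimax theorem. The upper bound in (3.1) follows by choosing $\lambda=\nabla I(s)$, which is bounded on $\mathcal K$.

For the lower bound, fix $\rho>0$ such that the closed $\rho$-neighbourhood $\mathcal K'$ of $\mathcal K$ lies in $S^\circ$. Put $\Pi_n(s):=e^{nI(s)}\mu^{\otimes n}(W_\ell(s))$. Let $k=\lfloor n/2\rfloor$ and $n'=n-k$, and define
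$$\Sigma:=\sum_{i\le k}(\phi(x_i)-s),\qquad s':=s-\Sigma/n'.$$
Then $x\in W_\ell(s)$ if and only if its last $n'$ coordinates lie in the window $W_\ell(s')$ of $E^{n'}$.

Tilt the first $k$ coordinates exponentially by $\lambda=\nabla I(s)$. The original law has density $e^{-kI(s)-\lambda\cdot\Sigma}$ with respect to the tilted one. Under the tilted law, $\Sigma$ is centred, and Chebyshev's inequality shows that $|\Sigma|\le\sqrt{rn}$ with probability at least $1/2$. On this event $|s'-s|\le2\sqrt{r/n}$. As long as these points stay in $\mathcal K'$, Taylor's formula gives
$$n'I(s')\le n'I(s)-\lambda\cdot\Sigma+C.$$
The two terms $\lambda\cdot\Sigma$ cancel, and we obtain
$$\Pi_n(s)\ge\tfrac12e^{-C}\inf_{|s'-s|\le2\sqrt{r/n}}\Pi_{n'}(s').$$

Starting from $s\in\mathcal K$, iterate until the number of coordinates is at most $n_0$. The total displacement is $O(n_0^{-1/2})$, hence at most $\rho$ if $n_0$ is a large enough constant. With $\ell=2n_0$, the last window is the whole space, so the last value of $\Pi$ is at least $1$. There are at most $\lceil\log_2n\rceil$ iterations, whence $\Pi_n(s)\ge n^{-C}$. ∎

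### 4.2 Balanced paths in the hypercube

The idea of using paths that are both balanced and almost uniformly spread is due to Morris and Sinclair [13], who introduced it for the knapsack problem. The construction below is different from theirs. It follows the optimum of a parametric linear program with a random objective, as in the shadow-vertex simplex method.

**Lemma 4.2.** *Let $v_1,\dots,v_n\in\mathbb R^r$ satisfy $\sum_iv_i=0$ and $|v_i|\le b$. Call $A\subset[n]:=\{1,\dots,n\}$ balanced if $|\sum_{i\in A}v_i|\le(r+1)b$, and put $R=(9n^3)^{r+1}$. Every real function $F$ on the subsets of $[n]$ satisfies*
$$\big(F([n])-F(\emptyset)\big)^2\le8(n+1)R^2\sum_{A\text{ balanced}}\binom n{|A|}^{-1}\sum_{i=1}^n\big(F(A)-F(A\triangle\{i\})\big)^2.$$

*Proof.* We identify subsets of $[n]$ with vertices of $[0,1]^n$. Let
$$\mathcal P:=\Big\{a\in[0,1]^n:\sum_ia_iv_i=0\Big\},\qquad Y:=\big\{(\theta+\lambda\cdot v_i)_{i\le n}:\ \theta\in\mathbb R,\ \lambda\in\mathbb R^r\big\},$$
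and $k:=\dim Y\le r+1$. Let $\omega_1,\dots,\omega_n$ be independent logistic variables, so that $\mathbb P(z+\omega_i>0)=e^z/(1+e^z)$.

With $y\in Y$ we associate a face $\Gamma(y)$ of the cube. On this face, $a_i=1$ if $y_i+\omega_i>0$, $a_i=0$ if $y_i+\omega_i<0$, and $a_i$ is free otherwise. Almost surely, for all $y$, the coordinate forms indexed by the free set are linearly independent on $Y$. Indeed, a dependence would force one of finitely many nontrivial linear relations between the $\omega_i$.

If fewer than $k$ coordinates are free, we can move $y$ along a line of $Y$, keeping these coordinates fixed, until another one becomes free. So every $\Gamma(y)$ is contained in a $k$-dimensional face of the same form. We call a face *active* if it is of the form $\Gamma(y)$, has dimension $k$ and meets $\mathcal P$. Let $\mathcal A$ be the set of vertices of the active faces. Each of them differs from a point of $\mathcal P$ in at most $k$ coordinates, and is therefore balanced.

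*Step 1: $\mathcal A$ contains a path from $\emptyset$ to $[n]$.* Let $\mathcal P_\theta$ be the set of maximizers of $\sum_i(\theta+\omega_i)a_i$ over $\mathcal P$. By linear programming duality, there is a multiplier $\lambda$ such that these points maximize $\sum_i(\theta+\lambda\cdot v_i+\omega_i)a_i$ over the whole cube. Thus $\mathcal P_\theta$ lies in an active face.

We have $\mathcal P_\theta=\{\mathbf 0\}$ for $\theta$ very negative and $\mathcal P_\theta=\{\mathbf 1\}$ for $\theta$ large. As $\mathcal P$ has finitely many vertices, $\mathcal P_{\theta'}\subset\mathcal P_\theta$ for all $\theta'$ close enough to $\theta$. By compactness, a finite sequence of active faces leads from $\mathbf 0$ to $\mathbf 1$, each one meeting the next. Intersecting faces of the cube share a vertex, which proves the claim.

*Step 2: no vertex is used too often.* The event $\Omega:=\{\max_i|\omega_i|\le\log(8n)\}$ has probability at least $3/4$. Fix a $k$-dimensional face that contains a point $a\in\mathcal P$, and let $\mathcal I$ be its free set. It can be active only if the coordinates in $\mathcal I$ determine the elements of $Y$. In that case the equations $y_i=-\omega_i$, $i\in\mathcal I$, single out the only possible $y=(\theta+\lambda\cdot v_i)_i$.

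Given $(\omega_i)_{i\in\mathcal I}$, the face is active with probability
$$\prod_{i\notin\mathcal I}\frac{e^{a_iy_i}}{1+e^{y_i}}\ \le\ \prod_{i\in\mathcal I}\big(1+e^{|\omega_i|}\big)\prod_{i=1}^n\frac{e^{a_iy_i}}{1+e^{y_i}}\ \le\ \prod_{i\in\mathcal I}\big(1+e^{|\omega_i|}\big)\ \frac{e^{\theta\sum_ia_i}}{(1+e^\theta)^n}.$$
In the last step we used $\sum_ia_iv_i=0$ for the numerator. For the denominator we used $\sum_iv_i=0$ and the convexity of $z\mapsto\log(1+e^z)$.

By the binomial formula, the last ratio is at most $\binom nj^{-1}$, where $j$ is either $\lfloor\sum_ia_i\rfloor$ or $\lceil\sum_ia_i\rceil$. Every vertex $A$ of the face satisfies $\big||A|-j\big|\le k$, so this is at most $n^k\binom n{|A|}^{-1}$. On $\Omega$, the product over $\mathcal I$ is at most $(9n)^k$. Finally, $A$ belongs to at most $n^k$ faces of dimension $k$. Therefore
$$\mathbb P\big(\Omega\cap\{A\in\mathcal A\}\big)\le R\binom n{|A|}^{-1}.\tag{4.1}$$

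*Step 3: conclusion.* Summing (4.1) over $A$ gives $\mathbb E[|\mathcal A|\mathbf 1_\Omega]\le(n+1)R$. The event $\Omega':=\Omega\cap\{|\mathcal A|\le4(n+1)R\}$ thus has probability at least $1/2$. On $\Omega'$, the Cauchy–Schwarz inequality along a simple path given by Step 1 yields
$$\big(F([n])-F(\emptyset)\big)^2\le4(n+1)R\sum_{A\in\mathcal A}\sum_{i=1}^n\big(F(A)-F(A\triangle\{i\})\big)^2.$$
It remains to multiply by $\mathbf 1_{\Omega'}$, take expectations and use (4.1). ∎
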